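\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\head}[2]{\par\vspace{1ex}\noindent\textbf{#1} (\textbf{#2}).}
\newcommand{\ex}[2]{\par\vspace{1ex}\noindent\textbf{Example #1} (#2).}
\newcommand{\pf}{\par\vspace{1ex}\noindent\textit{Proof}: }
\newcommand{\done}{\hspace*{\fill}$\square$\par\vspace{1ex}}

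\begin{document}

\title{Codes on Graphs: \\ Nonlinear Realizations, State Complexity and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks which state space sizes suffice to realize a given linear code on a given graph, when the realization need not be linear.

On a single cycle, the answer is found for all observable realizations, and more generally for all nonnegative factor graphs. For a code of dimension $k$ on a cycle of length $n$, the logarithms of the achievable sizes fill an explicit polyhedron, up to an error $O(\sqrt{k \ln n} + \ln n)$. The polyhedron is obtained by adding one nonlinear factor to the Koetter--Vardy product construction. A minimal linear trellis can be exponentially larger than a nonlinear one at every time. With complex-valued factors, the cut-set bound is asymptotically achievable for every linear code. These results extend to graphs whose cycles are edge-disjoint.

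When two cycles share an edge, no computable answer exists. On one fixed graph with 14 vertices and 15 edges, asymptotic achievability is undecidable, for linear and for arbitrary realizations, and it is coNP-hard to decide whether a given linear realization is minimal.
\end{abstract}

\section{Introduction}

The basic question of realization theory is how small the state spaces of a given code can be made on a given graph. For a linear code on a cycle-free graph, the State Space Theorem answers it completely \cite{F01}. The cut-set bound is met on all edges at once by a linear realization, so nonlinear realizations have nothing to add.

Forney and Gluesing-Luerssen \cite{FGL} approached graphs with cycles by way of local reductions. They showed that a minimal realization must be trim, proper, observable and controllable, and they left the general minimal realization problem open. Further reductions, structure theorems and lower bounds may be found in \cite{GLF, F14, K09}. They do not determine which state space sizes are achievable.

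Even a single cycle has been understood only in part. Koetter and Vardy \cite{KV02, KV03} described the minimal \emph{linear} tail-biting trellises. For nonlinear trellises the main tool has been the cut-set, or ``square-root,'' bound \cite{WLK, CFV, RB}, which linear trellises often fail to meet. Conti and Boston \cite{CB} point out that it is not even clear whether a trellis that is minimal among linear trellises is minimal among all trellises.

In this paper we study the whole set of achievable \emph{profiles}, where the profile of a realization lists the logarithms of its state space sizes. As in information theory, we call the set of profiles achievable per copy, for many copies of the code, its \emph{region}. We find that there is an effective description of this region precisely as long as no two cycles share an edge.

Our first result concerns one cycle. In a linear trellis, each generator of the code costs one unit on each edge of its span. A nonlinear trellis may instead carry a generator at a cost of \emph{half} a unit on \emph{every} edge. This follows from a known construction of Behrend, Ruzsa and Szemer\'edi. We prove that it is the only advantage that nonlinearity has to offer. The proof covers all \emph{balanced} realizations, which include all observable ones and all nonnegative factor graphs for the indicator function of the code. For cyclic and MDS codes no hypothesis is needed: at rate $R$, the best tail-biting trellis has about $|\CC|^{\min(1-R,\,1/2)}$ states, whereas the best linear one has about $|\CC|^{1-R}$.

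We next allow complex-valued factors, as in normal factor graphs \cite{AM}. The half-cost construction can then be applied to a code and to its dual at the same time. We show that this closes the remaining gap exactly, so that the region of every linear code on a cycle is its cut-set region.

Finally, we turn to two cycles that share an edge. We show that any system of quadratic matrix equations over $\F_2$ can be encoded as a realization problem on one fixed graph. The polynomial Freiman--Ruzsa theorem \cite{GGMT} forces every nearly optimal realization of the resulting code to be nearly linear. It follows that membership in the region is undecidable. It also follows that, unless $\mathrm{P} = \mathrm{NP}$, the reducibility criteria of \cite{FGL} cannot be completed to an efficient test for minimality, even on this one graph.

The table below shows what determines the region in each case. Its first row is classical, and the entry ``spans'' comes from \cite{KV02, KV03}. The last row refers to a suitable subdivision of the graph.

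\begin{center}
\begin{tabular}{l|c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{linear} & \multicolumn{1}{c}{balanced} & \multicolumn{1}{c}{complex} \\ \cline{2-4}
cycle-free & cut-set bound & cut-set bound & cut-set bound \\ \cline{2-4}
edge-disjoint cycles & spans & spans and halves & cut-set bound \\ \cline{2-4}
all other graphs & undecidable & undecidable & open \\ \cline{2-4}
\end{tabular}
\end{center}

Appendix B describes the closest earlier work, and what we take from it.

\section{Codes, realizations, and regions}

Throughout, $\F$ is a finite field with $q$ elements, and $\log$ and the entropy $H$ are taken to base $q$. Inequalities between vectors are componentwise, and a scalar added to a vector is added to each component. Implied constants are absolute unless we say otherwise.

\subsection{Codes and realizations}

Let $\G = (V,E)$ be a finite connected simple graph. Each vertex $v$ has a \emph{symbol alphabet} $\A_v = \F^{n_v}$, which may be trivial. A \emph{linear code} on $\G$ is a subspace $\CC$ of $\A = \prod_v \A_v$.

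A (normal) \emph{realization} consists of a finite \emph{state space} $\SSS_e$ for each edge, and a \emph{constraint} $\CC_v \subseteq \A_v \times \prod_{e \ni v} \SSS_e$ for each vertex. These are arbitrary sets. A \emph{valid configuration} is an assignment of symbols and states that satisfies every constraint. The realization realizes $\CC$ if the symbol parts of the valid configurations are exactly the words of $\CC$. Its \emph{profile} is $s = (\log |\SSS_e|)_{e \in E}$.

A realization is \emph{linear} if its state spaces and constraints are vector spaces over $\F$. It is \emph{observable} if every codeword has only one valid configuration. It is \emph{minimal} within a class if no realization of the same code in that class has a profile $s' \le s$ with $s' \ne s$.

\subsection{Balanced and complex realizations}

A \emph{complex realization} of $\CC$ has, in place of each constraint, a complex-valued function $\varphi_v$ on $\A_v \times \prod_{e \ni v} \SSS_e$. We require that the sum of $\prod_v \varphi_v$ over all states be a nonzero multiple of the indicator function of $\CC$.

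If every $\varphi_v$ is nonnegative, then the supports of the $\varphi_v$ form a realization of $\CC$, which we call \emph{balanced}. Taking indicator functions shows that observable realizations and linear realizations are balanced. In a balanced realization, $\prod_v \varphi_v$ is proportional to a probability distribution on the valid configurations under which the codeword is uniform.

\subsection{Products and regions}

Let $\CC', \CC'' \subseteq \A$ intersect trivially. The \emph{product} of realizations of $\CC'$ and $\CC''$ pairs their states and adds their symbols; local functions are convolved in the symbol variable. The product realizes $\CC' + \CC''$, and its profile is the sum of the two profiles. Products preserve linearity, observability and balance.

Let $\CC^m$ be the code with alphabets $\A_v^m$ that consists of $m$ independent words of $\CC$. The \emph{region} $\RR_\all(\CC)$ is the closure of the set of $s \in \R^E$ such that, for some $m$, $\CC^m$ has a realization with profile at most $ms$. The regions $\RR_\lin$, $\RR_\bal$ and $\RR_\cx$ are defined likewise, using linear, balanced and complex realizations. Thus
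$$
\RR_\lin \subseteq \RR_\bal \subseteq \RR_\all \cap \RR_\cx .
$$

Products show that each region is convex. It is also a closed subset of the nonnegative orthant, and is closed under increasing coordinates. Any such set is determined by the minima on it of the functions $w \cdot s$, where $w$ ranges over the vectors of positive even integers. We call such a $w$ a \emph{weight vector}.

\subsection{Cuts}

For $P \subseteq V$, let $\CC_{:P}$ be the subcode of words supported in $P$, and put
$$
\lambda(P) = \dim \CC - \dim \CC_{:P} - \dim \CC_{:V \setminus P}.
$$
By projection/cross-section duality \cite{F01}, $\CC$ and $\CC^\perp$ have the same function $\lambda$.

If two valid configurations agree on the edges leaving $P$, then the part of one inside $P$ may be pasted to the part of the other outside $P$. Hence \emph{the states on the edges leaving $P$ determine the symbols in $P$ modulo $\CC_{:P}$}. We call this the \emph{pasting property}. It gives the \emph{cut-set bound}
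$$
\sum_{e \text{ leaving } P} s_e \ge \lambda(P).
$$
Complex realizations obey the same bound, because the indicator function of $\CC$, as a matrix indexed by the symbols inside and outside $P$, has rank $q^{\lambda(P)}$. Thus all four regions lie in the \emph{cut-set region} $\RR_\cut(\CC)$ of vectors $s \ge 0$ that satisfy all cut-set bounds.

\section{Tail-biting trellises}

In this section $\G$ is a cycle with vertex set $\Z_n$, $n \ge 3$, in which edge $i$ joins vertices $i-1$ and $i$. Realizations are then called trellises, and the elements of their constraints are called branches. We write $k = \dim \CC$. We first describe a family of trellises, and then show that no balanced trellis does better. We then treat unbalanced and complex trellises.

\subsection{Square-root trellises}

The following construction is that of Behrend \cite{Beh} and Ruzsa and Szemer\'edi \cite{RS}, for cycles of any length; compare \cite{AES}.

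\head{Lemma 1}{Square-root trellis} Any set of $M \ge 2$ words has an observable trellis with
$$
\log |\SSS_i| \le \tfrac12 \log M + O\bigl(\sqrt{\log M \log n} + \log n\bigr) \quad \text{for all } i.
$$

\pf Put $r = \lceil \sqrt{\log M/\log n}\,\rceil + 1$, $L = \lceil (rM)^{1/(2r-2)} \rceil$ and $B = \{0,\ldots,L-1\}^r$. Some sphere about the origin contains at least $L^{r-2}/r$ points of $B$. We may therefore give the words distinct labels $(u,a)$, with $u,a \in B$ and $a$ on this sphere.

A word with label $(u,a)$ is given the state $u + ia$ on edge $i$, for $0 \le i < n$. The constraints consist of the branches that these $M$ configurations use. There are at most $(nL)^r$ states on each edge, which gives the stated bound.

Suppose that a valid configuration uses, at vertex $i$, a branch with label $(u_i,a_i)$. The state increments around the cycle sum to zero, so $a_0 + \cdots + a_{n-2} = (n-1)a_{n-1}$. Since all $a_i$ have the same Euclidean norm, they are equal. Matching consecutive states then shows that the $u_i$ are equal. So there are no other valid configurations. \done

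\subsection{Marked bases}

A \emph{span} of a codeword is a path in the cycle, possibly a single vertex, whose vertices include the support of the word. A \emph{marked word} is a nonzero codeword together with a \emph{cost} $p \in \R^n$, which is either the indicator vector of the edges of one of its spans, or the \emph{half cost} $(\frac12, \ldots, \frac12)$. A \emph{marked basis} is a basis of $\CC$ in which each word has been marked. Its cost is the sum of the costs of its words.

Let $\PP(\CC)$ be the polyhedron of all vectors that dominate a convex combination of costs of marked bases. Define $\PP_\lin(\CC)$ in the same way, without half costs.

Given a weight vector $w$, we \emph{subdivide} edge $i$ into $w_i$ edges. The new vertices get trivial symbols and equality constraints. The result is a cycle of even length $N = \sum_i w_i$, on which the logarithms of the state space sizes sum to $w \cdot s$. Let $\CC^{(t)}$ be the subcode generated by all words that are supported on $t$ consecutive vertices of this cycle, and define
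$$
f_w(\CC) = \sum_{t=1}^{N/2} \bigl(k - \dim \CC^{(t)}\bigr).
$$

\head{Lemma 2}{Greedy bases} The minimum of $w \cdot s$ on $\PP(\CC)$ is $f_w(\CC)$. Its minimum on $\PP_\lin(\CC)$ is the same sum extended to $t = N$.

\pf For $t \le N/2$, the marked words with $w \cdot p < t$ generate $\CC^{(t)}$. So a marked basis has at least $k - \dim \CC^{(t)}$ words with $w \cdot p \ge t$. Summing over $t$ gives the lower bound. For equality, build a basis along the chain $\CC^{(1)} \subseteq \cdots \subseteq \CC^{(N/2)} \subseteq \CC$. Use words with $w \cdot p < t$ at step $t$, and half costs at the last step. The linear case is the same, with the chain continued to $\CC^{(N)} = \CC$. \done

This greedy procedure needs only the subcodes supported on the $n^2$ paths of the original cycle, in order of weight. It therefore runs in polynomial time. By the equivalence of optimization and separation \cite{GLS}, membership in either polyhedron can be tested in polynomial time.

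\subsection{An entropy inequality on the cycle}

Consider a random configuration on a cycle of length $N$, with states $S_i$ and symbols $x_i$. For $0 \le u \le N$, define the \emph{fragment}
$$
F_{i,u} = (S_i, x_i, S_{i+1}, \ldots, x_{i+u-1}, S_{i+u}),
$$
and put $h(u) = \sum_{i \in \Z_N} H(F_{i,u})$. Thus $h(0) = \sum_i H(S_i)$, and $h(N) = NK$, where $K$ is the entropy of the whole configuration.

The function $h$ is concave. Indeed, submodularity of entropy gives
$$
H(F_{i,u+1}) + H(F_{i+1,u+1}) \ge H(F_{i,u+2}) + H(F_{i+1,u}),
$$
and we may sum over $i$. The same is true if all entropies are conditioned on a common random variable.

\head{Lemma 3}{Entropy inequality} Let $N$ be even, and let the probability of a configuration be a product of nonnegative factors $\varphi_i(S_i,x_i,S_{i+1})$. For $1 \le t \le N/2$, let $Y_t$ be a random variable that is determined by each one of the $N$ fragments $F_{i,N-t}$. Then
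$$
\sum_{i \in \Z_N} H(S_i) \ge \sum_{t=1}^{N/2} H(Y_t).
$$

\pf Fix $t$, and put $\gamma_t = h(N-t+1) - h(N-t)$. Let $h'$ and $K' = K - H(Y_t)$ be the versions of $h$ and $K$ conditioned on $Y_t$. For $u \ge N-t$ we have $h'(u) = h(u) - NH(Y_t)$, so $\gamma_t$ is also the increment of $h'$ from $N-t$ to $N-t+1$. By concavity, all earlier increments of $h'$ are at least $\gamma_t$. Hence
\begin{equation}\label{lower}
h'(t) + h'(N-t) \ge 2h'(0) + N\gamma_t .
\end{equation}

By the product form, $F_{i,t}$ and $F_{i+t,N-t}$ are independent given $(S_i,S_{i+t})$. They remain so when $Y_t$ is also given, since $Y_t$ is a function of the second fragment. Therefore
$$
H(F_{i,t} \mid Y_t) + H(F_{i+t,N-t} \mid Y_t) = K' + H(S_i,S_{i+t} \mid Y_t),
$$
and summing over $i$ gives
\begin{equation}\label{upper}
h'(t) + h'(N-t) \le NK' + 2h'(0).
\end{equation}
Comparing (\ref{lower}) and (\ref{upper}), we find that $\gamma_t \le K - H(Y_t)$. Summing over $t$,
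$$
NK - h(N/2) \le NK/2 - \sum_{t=1}^{N/2} H(Y_t).
$$
Finally, the proof of (\ref{upper}), with $t = N/2$ and no conditioning, gives $h(N/2) \le NK/2 + h(0)$. The last two inequalities yield the lemma. \done

\subsection{The state complexity of a cycle}

We can now determine the profiles of balanced trellises.

\head{Theorem 1}{Spans and halves suffice} Let $\CC$ be a linear code of dimension $k$ on a cycle of length $n$.
\begin{itemize}
\item[(a)] The profile of every balanced trellis for $\CC$ lies in $\PP(\CC)$.
\item[(b)] For every $s \in \PP(\CC)$, there is an observable trellis for $\CC$ with profile at most $s + O(\sqrt{k \ln n} + \ln n)$. It is the product of a linear trellis and at most one square-root trellis. If $s \in \PP_\lin(\CC)$, it may be taken to be linear.
\item[(c)] $\RR_\bal(\CC) = \PP(\CC)$, whereas $\RR_\lin(\CC) = \PP_\lin(\CC)$.
\end{itemize}

\pf (a) Subdivide according to $w$, and draw a configuration with probability proportional to $\prod_v \varphi_v$. Its codeword $x$ is uniform. Two codewords that agree on $N-t$ consecutive vertices differ by a word of $\CC^{(t)}$. So Lemma 3 applies to the cosets $Y_t = x + \CC^{(t)}$, and gives $w \cdot s \ge f_w(\CC)$. Since $w$ is arbitrary, Lemma 2 shows that $s \in \PP(\CC)$.

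(b) The marked words form a matroid under linear independence. We use the following rounding theorem \cite[Thm.\ 1.1 and Cor.\ 1.2]{CVZ}. Given a convex combination of bases of a matroid, there is a random basis with the same marginals such that, for any element weights in $[0,1]$, its total weight $X$, with mean $\mu$, satisfies
$$
\Pr[X \ge (1+\delta)\mu] \le \bigl(e^\delta/(1+\delta)^{1+\delta}\bigr)^\mu \quad (\delta \ge 0).
$$
Apply this to a convex combination whose cost is at most $s$, with $X$ the cost on edge $i$. Since $\mu \le \min(s_i,k)$, we get $\Pr[X \ge s_i + a] \le \exp(-a^2/(2k+a))$. This is less than $1/n$ for some $a = O(\sqrt{k \ln n} + \ln n)$. Hence some marked basis has cost at most $s + a$.

Realize each word that is marked with a span by its elementary linear trellis, which carries the coefficient of the word on the edges of the span. Realize the subcode generated by all the half-cost words by Lemma 1. The product has the required profile.

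(c) By the factorization theorem of \cite{KV02}, a linear trellis, once unused states and branches are removed, is a product of elementary trellises whose words generate $\CC$. Its profile therefore lies in $\PP_\lin(\CC)$. Lemma 2 shows that $\PP(\CC^m) = m\PP(\CC)$ and $\PP_\lin(\CC^m) = m\PP_\lin(\CC)$. Now apply these lower bounds and (b) to $\CC^m$; the error term is $o(m)$. \done

\ex{1}{triangle} Let $n = 3$ and $w = (2,2,2)$. For the repetition code, $\CC^{(3)} = \{0\}$, so $f_w = 3$. The least constant profile is $1/2$ in $\RR_\bal$, but $2/3$ in $\RR_\lin$. For the dual zero-sum code, $\CC^{(2)} = \{0\}$ and $\CC^{(3)} = \CC$, so $f_w = 4$, and the least constant profile is $2/3$ in both regions. Thus dual codes, which always have the same linear profiles, may have different nonlinear ones. \done

\ex{2}{a minimal linear trellis that is far from minimal} Let $k$ be prime to 3, let $n = 3k$, and let $\CC = \{(a,a,a) : a \in \F_2^k\}$, with one bit per vertex. For $i = 0,3,\ldots,3k-3$, take the word with support $\{i,i+k,i+2k\}$ and the span from $i$ to $i+2k$. These words form a basis. Every span of every nonzero word has at least $2k$ edges, so their product trellis minimizes $\sum_i s_i$ among linear trellises, and is minimal among them. It has at least $2^{\lfloor 2k/3 \rfloor}$ states at every time. Lemma 1 gives a trellis with only $2^{k/2+o(k)}$ states at every time. This answers the question of \cite{CB} in the negative. \done

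\subsection{Unbalanced trellises}

Part of the lower bound survives with no hypothesis on the trellis. On the subdivided cycle, write $[i,i+t)$ for the $t$ consecutive vertices starting at $i$, and put
$$
c(t) = \sum_{i \in \Z_N} \dim \CC_{:[i,i+t)}.
$$

\head{Theorem 2}{Arbitrary trellises} The profile of every trellis for $\CC$ satisfies $w \cdot s \ge tk - c(t)$ for $1 \le t \le N/2$. Consequently, if $\CC \subseteq \F^n$ is cyclic or MDS, then the least value of $\max_i \log |\SSS_i|$ is
$$
k \min(1 - k/n,\ 1/2) \ \text{ over all trellises}, \qquad k(1-k/n) \ \text{ over linear trellises},
$$
in each case up to $O(\sqrt{k \ln n} + \ln n)$.

\pf Take a uniform codeword, with its lexicographically least valid state sequence. The inner states of a fragment are then determined by its end states and its symbols. Otherwise, exchanging the inner states of two chosen configurations would make one of them lexicographically smaller. With the pasting property, this gives
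$$
h(t) - h(0) \le h(0) + c(t).
$$
The symbols outside $[i,i+t)$ have entropy $k - \dim \CC_{:[i,i+t)}$, so
$$
h(N-t) - h(0) \ge Nk - \bigl(h(0) + c(t)\bigr).
$$
By concavity, $(N-t)(h(t) - h(0)) \ge t(h(N-t) - h(0))$. Substituting gives $h(0) + c(t) \ge tk$, which proves the bound.

In a cyclic or MDS code, any $k$ consecutive coordinates form an information set. We may assume $0 < k < n$. No nonzero word is supported on $n-k$ consecutive coordinates. Take all $w_i = 2$ and $t = \min(2(n-k), n)$. Then $c(t) = 0$, so $\sum_i s_i \ge k\min(n-k, n/2)$. For a linear trellis, $\sum_i s_i \ge k(n-k)$, because every span has at least $n-k$ edges.

Conversely, for each $i$ there is a nonzero word $g_i$ supported on $i,\ldots,i+n-k$, and it must be nonzero at $i$. By triangularity, $g_i, \ldots, g_{i+k-1}$ form a basis. Averaging over $i$ shows that the constant vector $k(n-k)/n$ lies in $\PP_\lin(\CC)$. The constant vector $k/2$ lies in $\PP(\CC)$. Now apply Theorem 1(b). \done

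\subsection{Complex trellises meet the cut-set bound}

Summing the cut-set bounds for the $N$ half-cycles of the subdivided cycle shows that every $s \in \RR_\cut(\CC)$ satisfies $w \cdot s \ge \beta_w(\CC)$, where
$$
\beta_w(\CC) = \tfrac12 \sum_{i \in \Z_N} \lambda\bigl([i,i+N/2)\bigr) = Nk/2 - c(N/2).
$$
The next lemma identifies codes for which balanced trellises already meet this bound. The words in its proof are essentially the short characteristic generators of \cite{KV03}.

\head{Lemma 4}{Codes with short checks} If $\D^\perp$ is generated by words supported on half-cycles, then $f_w(\D) = \beta_w(\D)$.

\pf In this proof $c(t)$ refers to $\D$. Let $\Lambda_{i,t}$ be the space of symbols that words of $\D_{:[i,i+t)}$ have at vertex $i$. For $t = 1,\ldots,N/2$, choose words in $\D_{:[i,i+t)}$ whose symbols at $i$ extend a basis of $\Lambda_{i,t-1}$ to one of $\Lambda_{i,t}$. We say that these words \emph{start} at $i$ and have \emph{length} $t$.

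Cancelling first symbols one at a time shows that the chosen words of length at most $t$ generate $\D^{(t)}$. Their number is
$$
\sum_i \bigl(\dim \D_{:[i,i+t)} - \dim \D_{:[i+1,i+t)}\bigr) = c(t) - c(t-1).
$$
If the chosen words are independent, then $\sum_{t \le N/2} \dim \D^{(t)} = c(N/2)$, which is the assertion.

Suppose instead that there is a nontrivial relation $\sum_i g^i = 0$, where $g^i$ collects the terms that start at $i$; we omit the indices that have no terms. Let $\ell_i$ be the greatest length that occurs in $g^i$. By construction, the symbol of $g^i$ at $i$ is not in $\Lambda_{i,\ell_i-1}$.

Say that $g^i$ \emph{crosses} the edges $i+1,\ldots,i+\ell_i-1$. Let $r^j$ be the sum, over the $g^i$ that cross edge $j$, of their restrictions to $[i,j)$. Since the symbols of the $g^i$ at vertex $j$ sum to zero, $r^j - r^{j+1}$ is the sum of those $g^i$ with $i+\ell_i-1 = j$. Hence all $r^j$ are congruent modulo $\D$. Since $r^j$ vanishes on $[j,j+N/2)$, their common coset is orthogonal to every word of $\D^\perp$ that is supported on a half-cycle. By hypothesis, then, every $r^j$ lies in $\D$.

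If some words cross edge $j$, let $g^i$ be the one that starts farthest before $j$. Then $r^j \in \D_{:[i,j)}$ has the same symbol at $i$ as $g^i$, so this symbol lies in $\Lambda_{i,\ell_i-1}$, a contradiction. If no word crosses any edge, then the $g^i$ are nonzero with disjoint supports, which is again a contradiction. \done

\head{Theorem 3}{The cut-set bound is tight} For every linear code on a cycle, $\RR_\cx(\CC) = \RR_\cut(\CC)$.

\pf It suffices to find, for each $w$, a point of $\RR_\cx(\CC)$ of weight $\beta_w(\CC)$. Put $\CC' = \CC^{(N/2)}$, let $\CC''$ be a complement of $\CC'$ in $\CC$, and put $\D = (\CC')^\perp$. By Lemmas 2 and 4 and Theorem 1, there is a point $p \in \RR_\bal(\D)$ with $w \cdot p = \beta_w(\D) = \beta_w(\CC')$.

Fourier transforming each local function in its symbol variable turns a complex realization of a code into one of its dual, with the same state spaces. Hence $p \in \RR_\cx(\CC')$. Taking products with square-root trellises for $(\CC'')^m$, we get $p + \frac12 \dim \CC'' \in \RR_\cx(\CC)$. This point has weight $\beta_w(\CC') + (N/2)\dim \CC''$. That equals $\beta_w(\CC)$, because $\CC$ and $\CC'$ have the same subcodes on half-cycles. \done

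\ex{1}{cont.} The zero-sum code on the triangle has the constant profile $1/2$ in $\RR_\cx$. By Theorem 2 with $t = 2$, the least constant profile in $\RR_\all$ is $2/3$. \done

\section{General graphs}

In this section we first extend these results to graphs whose cycles are edge-disjoint. We then show that on a graph made of three paths between two vertices, certain codes have only nearly linear optimal realizations, and that these realizations encode the solutions of arbitrary matrix equations.

\subsection{Edge-disjoint cycles}

A connected graph is a \emph{cactus} if no two of its cycles share an edge. Its edges are then partitioned into \emph{blocks}, each of which is a cycle or a bridge. Deleting the edges of a block $B$ leaves one component $P(B,v)$ for each vertex $v$ of $B$.

For $x \in \A$ and $P \subseteq V$, let $\sigma_P(x) \in \A/\CC$ be the coset of the word that agrees with $x$ on $P$ and vanishes elsewhere. Note that $\lambda(P) = \dim \sigma_P(\CC)$. Define a code on the block $B$ by
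$$
\CC_B = \bigl\{ (\sigma_{P(B,v)}(x))_{v \in B} : x \in \CC \bigr\}.
$$
The symbols of each word of $\CC_B$ sum to zero. If $B$ is a bridge, then all regions of $\CC_B$ equal $[\dim \CC_B, \infty)$.

\head{Theorem 4}{Cactus graphs} On a cactus, each of $\RR_\lin(\CC)$, $\RR_\bal(\CC)$ and $\RR_\cx(\CC)$ is the Cartesian product of the corresponding regions of the codes $\CC_B$. Thus membership in each is decidable in polynomial time, and $\RR_\cx(\CC) = \RR_\cut(\CC)$.

\pf Take a realization of $\CC$. In each component $P(B,v)$, sum the product of the local functions over all inner states, and over all symbols with a given value of $\sigma_{P(B,v)}$. Every word of $\CC_B$ has equally many preimages in $\CC$. So this is a realization of $\CC_B$ of the same class, with the same state spaces on $B$.

Conversely, take realizations of all the $\CC_B$, with symbols $y_{B,v}$. At each vertex $v$, multiply the local functions of the blocks that contain $v$, and sum over all $(y_{B,v})_{B \ni v}$ such that
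\begin{equation}\label{glue}
\sum_{B \ni v} y_{B,v} = \sigma_{\{v\}}(x).
\end{equation}
Only tuples with $y_B \in \CC_B$ for all $B$ contribute to the total for $x$, and they contribute equally. For such a tuple, summing (\ref{glue}) over $V$ gives $x \in \CC$, and summing it over $P(B,v)$ gives $y_{B,v} = \sigma_{P(B,v)}(x)$. For $x \in \CC$ these values do satisfy (\ref{glue}), since the sets $V \setminus P(B,v)$ with $B \ni v$ partition $V \setminus \{v\}$. We have therefore realized $\CC$, in the same class.

Both constructions apply equally to $\CC^m$, which proves the product formula. Each cut of a block is a cut of $\G$ with the same $\lambda$, so the last assertion follows from Theorem 3. \done

\subsection{Zero-sum codes on theta graphs}

From now on $\F = \F_2$. Fix a vector space $U$, a subspace $\N$, and three chains of subspaces
$$
F_{i1} \subseteq \cdots \subseteq F_{ip_i} \subseteq U, \qquad i = 1,2,3.
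$$
Put $\nu = \dim \N$ and $\kappa = \dim U - \nu$. Join two \emph{hubs}, with symbol alphabets $\{0\}$ and $\N$, by three disjoint \emph{arms}. Arm $i$ has $p_i + 1$ inner vertices, whose symbol alphabets are shown in the boxes:
$$
\boxed{\{0\}} \overset{\kappa}{\text{------}} \boxed{F_{i1}} \overset{d_{i1}}{\text{------}} \boxed{F_{i2}} \overset{d_{i2}}{\text{------}} \ \cdots\ \text{------} \boxed{F_{ip_i}} \overset{d_{ip_i}}{\text{------}} \boxed{U} \overset{\nu}{\text{------}} \boxed{\N}
$$
The \emph{zero-sum code} on this graph consists of all words whose symbols sum to zero in $U$. Given real numbers $d_{ij}$, let $d$ be the vector of edge labels shown above.

\head{Lemma 5}{Linearization}
\begin{itemize}
\item[(a)] For each complement $Z$ of $\N$ in $U$, the zero-sum code has an observable linear realization with profile $d$, where $d_{ij} = \dim(Z + F_{ij})$.
\item[(b)] Suppose that it has any realization with profile at most $d + \varepsilon$, where $\varepsilon \ge 0$. Then there is a random complement $Z$ of $\N$ such that $\E \dim (Z + F_{ij}) \le d_{ij} + O(\varepsilon)$ for all $i,j$.
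\end{itemize}

\pf Let $y_i$ be the sum of the symbols at the inner vertices of arm $i$. Let $\xi_{ij} \in F_{ij}$ be the sum of the first $j$ of them.

(a) Along arm $i$, use the state spaces $Z, Z+F_{i1}, \ldots, Z+F_{ip_i}, \N$. Each constraint says that the symbol and the incident states sum to zero. Adding all constraints shows that only codewords occur. Given a codeword, write $y_i = z_i + n_i$ with $z_i \in Z$ and $n_i \in \N$. The only possible states on arm $i$ are $z_i$, the $z_i + \xi_{ij}$, and $n_i$. They satisfy both hub constraints, because $\sum_i y_i$ is the hub symbol, which lies in $\N$.

(b) Fix one valid configuration for each codeword, and choose the codeword uniformly. Let $R_i$ be the state on the last edge of arm $i$, and $R = (R_1,R_2,R_3)$. Let $X$ be the tuple of all symbols at the vertices labelled $F_{ij}$. Then $X$ is uniform and independent of $(y_1,y_2,y_3)$. The latter triple is uniform subject to $\sum_i y_i \in \N$, so it has entropy $2\kappa + 3\nu$.

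We write $\approx$ and $\lesssim$ for equality and inequality up to $O(\varepsilon)$. We have $H(R_i) \lesssim \nu$. By the pasting property, $R$ determines $y_1+y_2+y_3$, and
\begin{equation}\label{cuts}
H(y_i \mid R_i) \lesssim \kappa, \qquad H(y_i + \xi_{ij} \mid R_i) \lesssim d_{ij}.
\end{equation}

\emph{Step 1: the chains.} For $i \ne i'$,
$$
H(y_i, y_{i'}, X \mid R) = H(y_1,y_2,y_3,X \mid R) \gtrsim 2\kappa + H(X).
$$
By (\ref{cuts}), subadditivity is nearly tight here. Hence
\begin{equation}\label{indep}
H(y_i \mid R) \approx \kappa, \qquad I(y_i; y_{i'} \mid R) \approx 0, \qquad H(X \mid y_i, R) \approx H(X).
\end{equation}
The map $X \mapsto \xi_{ij}$ is linear and onto $F_{ij}$, so the last relation gives $H(\xi_{ij} \mid y_i,R) \approx \dim F_{ij}$. Also
$$
H(y_i + \xi_{ij} \mid R) \ge H(y_i \bmod F_{ij} \mid R) + H(\xi_{ij} \mid y_i, R).
$$
Therefore
\begin{equation}\label{flags}
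H(y_i \bmod F_{ij} \mid R) \lesssim d_{ij} - \dim F_{ij}.
\end{equation}

\emph{Step 2: the subspace $\N$.} Since $H(y_i) = \kappa + \nu$, we have $H(R_i \mid y_i) = H(R_i) + H(y_i \mid R_i) - H(y_i) \approx 0$. As $(R,y_2,y_3)$ determines $y_1$, it follows that $H(y_1 \mid R_1,y_2,y_3) \approx 0$. But $H(y_1 \mid y_2,y_3) = \nu$, so $H(R_1 \mid y_2,y_3) \gtrsim \nu$. The coset $\bar{y} = y_1 \bmod \N$ is a function of $(y_2,y_3)$, so $H(R_1 \mid \bar{y}) \gtrsim \nu$. Thus
\begin{equation}\label{compl}
H(y_1 \mid \bar{y}, R_1) = \nu + H(R_1 \mid y_1) - H(R_1 \mid \bar{y}) \approx 0.
\end{equation}

\emph{Step 3: finding a subspace.} Given $R$, the sum $y_1+y_2$ is a translate of $y_3$. So by (\ref{indep}),
$$
3I(y_1;y_2 \mid R) + 2H(y_1+y_2 \mid R) - H(y_1 \mid R) - H(y_2 \mid R) \approx 0.
$$
Apply Lemma A of Appendix A to $(y_1,y_2)$ for each value of $R$, and average. We obtain a random subspace $Z'$ such that, for every linear map $L$ on $U$,
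$$
\E \dim LZ' \approx H(Ly_1 \mid R, y_3).
$$

By (\ref{indep}), $H(Ly_i \mid R, y_{i'}) \approx H(Ly_i \mid R)$ whenever $i \ne i'$. Moreover, given $R$ and any one of $y_1,y_2,y_3$, the other two are translates of each other. Hence $\E \dim LZ' \approx H(Ly_i \mid R)$ for each $i = 1,2,3$. Now (\ref{flags}) gives $\E \dim(Z' + F_{ij}) \lesssim d_{ij}$, while (\ref{indep}) and (\ref{compl}) give $\E \dim(Z' \bmod \N) \approx \kappa$.

Finally, choose a complement of $Z' \cap \N$ in $Z'$, and extend it to a complement $Z$ of $\N$ in $U$. This adds $\kappa - \dim(Z' \bmod \N)$ dimensions, which is $O(\varepsilon)$ on average. \done

\subsection{Realizations encode matrix equations}

Let $\Theta$ be the graph above with $(p_1,p_2,p_3) = (4,3,2)$. It has 14 vertices and 15 edges.

A \emph{quadratic system} $\EE$ is a finite list of noncommutative polynomials
$$
f_l = \sum_{a,b=0}^{r-1} c^l_{ab}\, T_b T_a, \qquad c^l_{ab} \in \F_2,
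$$
in unknowns $T_1,\ldots,T_{r-1}$, where $T_0 = 1$. The \emph{defect} of a tuple $T$ of $m \times m$ binary matrices is the codimension of $\bigcap_l \ker f_l(T)$ in $\F_2^m$. Let $\rho(m)$ be the least defect. Thus $\rho(m) = 0$ if and only if $\EE$ has a solution in $m \times m$ matrices.

\head{Theorem 5}{Universality} From $\EE$ one can compute in polynomial time a binary linear code $\CC_\EE$ on $\Theta$ and an integer vector $d$ such that, for every $m \ge 1$ and $\varepsilon \ge 0$:
\begin{itemize}
\item[(a)] $\CC_\EE^m$ has an observable linear realization with profile at most $md + \rho(m)$;
\item[(b)] if $\CC_\EE^m$ has any realization with profile at most $md + \varepsilon$, then $\rho(m) = O(r^2 \varepsilon)$.
\end{itemize}

\pf Let $Q$ be the space of $r \times r$ binary arrays $z = (z_{ab})$. Let $\pi: Q \to W = \F_2^r$ extract the column $(z_{a0})_a$. Let $J$ shift the row index $a$ cyclically by one, and let $J'$ set all rows except row 0 to zero. Both operators act on $Q$ and on $W$, and commute with $\pi$. Put
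$$
\M = \Bigl\{ z \in Q : z_{a0} = z_{0a} \text{ for all } a, \ \ \sum_{a,b} c^l_{ab} z_{ab} = 0 \text{ for all } l \Bigr\}.
$$

Take $U = Q^4$, with elements $(\alpha_1,\ldots,\alpha_4)$, and $\N = (\ker \pi)^4$. Write $\Sigma = \alpha_1+\alpha_2+\alpha_3+\alpha_4$. The three chains consist of the kernels of the following linear maps $L$, taken in increasing order. Each map has a \emph{target} $\tau(L)$.
$$
\begin{array}{c|l|l}
\text{arm} & \text{maps } L & \text{targets } \tau(L) \\ \hline
1 & \alpha_1 \bmod \M; \quad \alpha_1; \quad (\alpha_1,\alpha_2); \quad (\alpha_1,\alpha_2,\alpha_3) & r-1;\ \ r;\ \ 2r;\ \ 3r \\
2 & \alpha_4; \quad (\alpha_3,\alpha_4); \quad (\alpha_2,\alpha_3,\alpha_4) & r;\ \ 2r;\ \ 3r \\
3 & \Sigma; \quad (\Sigma,\ \alpha_2 + J\alpha_3 + J'\alpha_4) & r;\ \ 2r
\end{array}
$$
Let $\CC_\EE$ be the zero-sum code, and put $d_{ij} = \dim \ker L + \tau(L)$ when $F_{ij} = \ker L$.

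The code $\CC_\EE^m$ arises in the same way from arrays with entries in $\F_2^m$, and we now use the same notation for these. For a complement $Z$ of $\N$, the \emph{excess} of $L$ is
$$
\dim LZ - m\tau(L) = \dim(Z + F_{ij}) - md_{ij}.
$$

(a) Given $T$, define $\phi_T: W \to Q$ by $\phi_T(u_0,\ldots,u_{r-1}) = (T_b u_a)_{ab}$. Then $\pi\phi_T$ is the identity, and $\im \phi_T$ is invariant under $J$ and $J'$. The array $\phi_T(u)$ lies in $\M$ if and only if $u_a = T_a u_0$ for all $a$ and $f_l(T)u_0 = 0$ for all $l$. Hence
\begin{equation}\label{defect}
\dim(\im \phi_T \cap \M) = m - \operatorname{defect}(T).
\end{equation}
For $Z = (\im \phi_T)^4$, the excess of the first map is therefore the defect of $T$, and the other eight excesses are zero. Apply Lemma 5(a).

(b) Lemma 5(b) gives a random complement $Z$ for which each excess has expectation at most $O(\varepsilon)$. Write $Z$ as the image of a linear map $\Phi: W^4 \to Q^4$ whose blocks satisfy $\pi\Phi_{ij} = \delta_{ij} I$.

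We first make $\Phi$ block diagonal. Consider the seven maps other than the first and the last. For each of them, $\pi$ maps $LZ$ onto a space of dimension $m\tau(L)$. So the excess of $L$ equals $\dim(LZ \cap \ker \pi)$, and is nonnegative. Let $\eta$ be the sum of these seven excesses; then $\E\eta = O(\varepsilon)$.

If $i < j$ and $L = (\alpha_1,\ldots,\alpha_i)$, then $L\Phi$ maps the $j$th copy of $W$ into $LZ \cap \ker \pi$. Hence $\Phi_{ij}$ has rank at most $\eta$. The second arm gives the same bound for $i > j$. The map $\sum_i (\Phi_{ij} - \Phi_{i1})$ takes values in $\Sigma Z \cap \ker \pi$, so it too has rank at most $\eta$. Thus, with $\phi = \Phi_{11}$, the difference $\Phi - \operatorname{diag}(\phi,\phi,\phi,\phi)$ has rank $O(\eta)$.

Put $Z_0 = \im \phi$. Replacing $Z$ by $Z_0^4$ changes each excess by $O(\eta)$. The first map then shows that $\E \dim(Z_0 \cap \M) \ge m - O(\varepsilon)$. The last map has image $Z_0 \times (Z_0 + JZ_0 + J'Z_0)$, so its excess is
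$$
\eta' = \dim\bigl((Z_0 + JZ_0 + J'Z_0) \cap \ker \pi\bigr) \ge 0,
$$
and $\E\eta' = O(\varepsilon)$.

The maps $J\phi - \phi J$ and $J'\phi - \phi J'$ take values in this intersection, so they have rank at most $\eta'$. Let $E_{ab}$ move row $b$ to row $a$ and erase all other rows. Since $E_{a0} = J^aJ'$, the map $E_{a0}\phi - \phi E_{a0}$ has rank at most $r\eta'$.

Define $T$ by letting row 0 of $\phi(u,0,\ldots,0)$ be $(T_b u)_b$. Then $T_0 = I$ and $\phi_T = \sum_a E_{a0}\phi E_{0a}$. Since $\sum_a E_{a0}E_{0a} = I$, the difference $\phi_T - \phi$ has rank at most $r^2\eta'$. By (\ref{defect}),
$$
\rho(m) \le m - \dim(Z_0 \cap \M) + r^2\eta'.
$$
Taking expectations completes the proof. \done

\ex{3}{two copies may be cheaper than one} The equation $T_1^2 + T_1 + 1 = 0$ has a solution in $2 \times 2$ binary matrices, but none in $\F_2$. So $\CC_\EE^2$ has a linear realization with profile $2d$, although $\CC_\EE$ has no realization, linear or not, with profile at most $d$. \done

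\subsection{Undecidability}

We use the theorem of Kharlampovich \cite{Kh} that there is a finitely presented solvable group $\Gamma$ whose word problem is undecidable. The idea of using such a group to encode approximate matrix equations is due to K\"uhne and Yashfe \cite{KY}.

\head{Theorem 6}{Dichotomy} Let $\G$ be a finite connected graph.
\begin{itemize}
\item[(a)] If $\G$ is a cactus, then on all subdivisions of $\G$, membership in $\RR_\lin$ and in $\RR_\bal$ is decidable in polynomial time.
\item[(b)] Otherwise, on some fixed subdivision of $\G$, there is no algorithm that takes a binary linear code $\CC$ and an integer vector $d$ and decides whether $d \in \RR_\lin(\CC)$. The same holds for $\RR_\bal$ and for $\RR_\all$. For $\G = \Theta$, no subdivision is needed.
\end{itemize}

\pf Part (a) is contained in Theorem 4. For (b), first let $\G = \Theta$.

Given a word $\omega$ in the generators of $\Gamma$, take an unknown for each generator and for each inverse, and four more unknowns $A,B,A',B'$. Impose the inverse relations, the defining relations of $\Gamma$, and
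\begin{equation}\label{word}
A(\omega - 1)B + A'(\omega - 1)B' = 1.
\end{equation}
Introducing further unknowns for partial products turns these equations into a quadratic system $\EE$. Let $\CC_\EE$ and $d$ be as in Theorem 5.

Suppose that $\omega = 1$ in $\Gamma$. Then the algebra presented by $\EE$ is zero, by (\ref{word}). So there is an identity $1 = \sum_{j=1}^{h} a_j f_{l_j} b_j$ of noncommutative polynomials. Substituting matrices and comparing ranks gives $m \le h\rho(m)$ for all $m$. By Theorem 5(b), $d \notin \RR_\all(\CC_\EE)$.

Suppose that $\omega \ne 1$. The group $\Gamma$ is infinite, and it is amenable because it is solvable. So it has finite subsets $\Omega$, of sizes $m \to \infty$, such that $|g\Omega \setminus \Omega| = o(m)$ for each generator $g$. Extend left multiplication by $g$, where it stays in $\Omega$, to a permutation of $\Omega$. Assign this permutation matrix to $g$ and its inverse to $g^{-1}$. Any fixed word then acts as left multiplication by its value in $\Gamma$, on all but $o(m)$ points.

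Each defining relation therefore holds up to an error of rank $o(m)$. The permutation $\omega$ has $o(m)$ fixed points, and hence at most $m/2 + o(m)$ cycles. So $\omega - I$ has rank at least $m/2 - o(m)$. We may thus choose $A,B,A',B'$ so that the two terms of (\ref{word}) are projections onto disjoint sets of $m/2 - o(m)$ coordinates. Giving the partial products their exact values, we get $\rho(m) = o(m)$ along this sequence. By Theorem 5(a), $d \in \RR_\lin(\CC_\EE)$.

Since $\RR_\lin \subseteq \RR_\bal \subseteq \RR_\all$, a membership test for any of the three regions would solve the word problem of $\Gamma$.

Now let $\G$ be any graph that is not a cactus. It contains two vertices joined by three internally disjoint paths, so some subdivision of $\G$ contains a subdivision of $\Theta$. Give the additional vertices trivial symbols, repeat the entries of $d$ along subdivided edges, and extend $d$ by zero on all other edges. A realization on $\Theta$ extends to this graph in the evident way.

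Conversely, take a realization on the larger graph with profile at most $md + \varepsilon$. Append the tuple of all states on the other edges to every state on the three paths. Let each vertex on the paths check that its copies of the tuple agree, that its own constraint holds, and that all constraints off the paths hold. Then contract the subdivided edges. This gives a realization on $\Theta$ with profile at most $md + |E|\varepsilon$, where $E$ is the edge set of the larger graph. So both cases of the reduction carry over. \done

\subsection{Testing minimality}

The same construction, with $m = 1$, applies to minimality as it is defined in \cite{FGL}.

\head{Theorem 7}{Minimality is hard} It is coNP-hard to decide whether a given observable binary linear realization on $\Theta$ is minimal, either among linear realizations or among all realizations.

\pf Solvability of a quadratic system $\EE$ in $\F_2$ is NP-complete. We may assume that $T_1 = \cdots = T_{r-1} = 0$ is not a solution. From this tuple, the proof of Theorem 5(a) builds a realization of $\CC_\EE$ whose profile is $d$, except that it is larger by 1 on the edge $e$ of the map $\alpha_1 \bmod \M$. If $\EE$ is solvable, then there is a linear realization with profile $d$, so ours is not minimal.

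Conversely, suppose that some realization has a smaller profile $s$. The inner vertices of an arm form a set with $\lambda = \kappa + \nu$, so $s = d$ on the six hub edges. Apply Lemma 5(b) to $s$ with $\varepsilon = 0$, and follow the proof of Theorem 5(b). The seven excesses that make up $\eta$ are nonnegative, so they vanish, and $s = d$ on their edges. Then $Z = Z_0^4$, and the same argument applies to $\eta'$. Hence $\phi = \phi_T$, and $s$ can be smaller than our profile only on $e$. So the expected defect of $T$ is less than 1, and some outcome $T$ solves $\EE$. \done

\section{Conclusion}

On a graph with edge-disjoint cycles, we have determined each region in the chain
$$
\RR_\lin \subseteq \RR_\bal \subseteq \RR_\cx = \RR_\cut .
$$
Example 1 shows that each inclusion can be strict. Once two cycles share an edge, the first two regions have no computable description, and minimality has no efficient test unless $\mathrm{P} = \mathrm{NP}$. A minimal realization theory for such graphs must therefore restrict the code, or accept approximate answers.

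Three questions remain. First, we do not know whether $\RR_\all = \RR_\bal$ for every linear code on a cycle. Theorem 2 shows that the two regions have the same least constant profile for cyclic and MDS codes. Second, Lemma 5 does not apply to complex realizations, and we have not determined $\RR_\cx$ on $\Theta$. Third, we have measured state spaces only, as in \cite{FGL}. A square-root trellis has one branch per codeword at each vertex, so it does not by itself give a faster decoder. It would be useful to know whether nonlinearity can reduce the sizes of the constraints as well.

\section*{Appendix A: Nearly independent sums and subspaces}

For random variables $X, Y$ in a finite binary vector space, the entropic Ruzsa distance is
$$
\Delta[X;Y] = H(X'+Y') - \tfrac12 H(X) - \tfrac12 H(Y) \ge 0,
$$
where $X',Y'$ are independent copies of $X,Y$. Let $U_Z$ be uniform on a subspace $Z$. We quote two results from Gowers, Green, Manners and Tao \cite{GGMT}.
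\begin{itemize}
\item \emph{Polynomial Freiman--Ruzsa theorem} \cite[Thm.\ 1.8]{GGMT}. For all $X,Y$ there is a subspace $Z$ with $\Delta[X;U_Z] + \Delta[Y;U_Z] \le 11\,\Delta[X;Y]$.
\item \emph{Entropic Balog--Szemer\'edi--Gowers lemma} \cite[Lemma A.2]{GGMT}. For jointly distributed $A,B$, the average of $\Delta[(A \mid A+B = z); (B \mid A+B = z)]$ over the value $z$ of $A+B$ is at most
$$
\theta = 3I(A;B) + 2H(A+B) - H(A) - H(B).
$$
\end{itemize}

\head{Lemma A}{Subspace approximation} There is a subspace $Z$, depending on the value of $A+B$, such that for every linear map $L$,
$$
\bigl| H(LA \mid A+B) - \E \dim LZ \bigr| \le 22\,\theta .
$$

\pf For any $X$ and $Z$, put $a = H(X \bmod Z)$ and $b = \dim Z - H(X \mid X \bmod Z)$. Both are nonnegative, and $\Delta[X;U_Z] = (a+b)/2$. Conditioning on $X \bmod Z$ shows that $\dim LZ - b \le H(LX) \le \dim LZ + a$. Hence $|H(LX) - \dim LZ| \le 2\Delta[X;U_Z]$. Now apply the first result to $A$ and $B$ conditioned on each value of $A+B$, and average using the second. \done

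\section*{Appendix B: Summary of related work}

For linear tail-biting trellises, the product factorization, characteristic generators and their greedy selection are due to Koetter and Vardy \cite{KV02, KV03}. They also observed that a minimal trellis of a linear code may be nonlinear. The formula for $\RR_\lin$ on a cycle is a consequence of their theory. Reuven and Be'ery \cite{RB} gave information-theoretic lower bounds that apply to nonlinear trellises.

The repetition code has been studied under other names. Alon, Efremenko and Sudakov \cite{AES} used Behrend's construction to test equality on communication graphs, and noted that linear protocols cannot match it. Shangguan and Tamo \cite{ST} considered protocols for testing membership in other codes. For complex weights, Vrana and Christandl \cite{VC} proved that the repetition code, or GHZ state, meets the cut-set bound on every graph, extending a theorem of Strassen \cite{Str}. Applications to tensor networks appear in \cite{CLVW}. Lemma 1, and hence the mechanism of Example 2, belongs to this line of work. What is new in Section III is the converse for all linear codes, and the attainment of the cut-set bound for all linear codes. In the language of tensor networks, Theorem 3 gives the asymptotic bond dimensions of every CSS stabilizer state as a periodic matrix product state.

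Kashyap \cite{K08} showed that choosing the best coordinate ordering for a conventional trellis is NP-hard. In Theorem 7, by contrast, the graph and the placement of the symbols are fixed. Li \cite{Li} proved that network coding is undecidable, and K\"uhne and Yashfe \cite{KY} proved the same for entropic and almost multilinear representability of matroids. There the network or matroid is part of the input. The encoding of equations by invariant subspaces in Theorem 5 is in the spirit of the universality theorems of Reineke \cite{Rei} and Ringel \cite{Rin} for quiver Grassmannians.

\end{document}
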